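\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{booktabs,tabularx}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vx}{\bm{x}}
\newcommand{\vu}{\bm{u}}
\newcommand{\vm}{\bm{m}}
\newcommand{\vs}{\bm{s}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vnu}{\bm{\nu}}
\newcommand{\one}{\bm{1}}
\newcommand{\zero}{\bm{0}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
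\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\KL}{KL}
\newcommand{\MORM}{\texttt{MORM}}

\title{A Short Proof of Constant Regret for Multiplicative Optimism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Soleymani and Piliouras proved that Multiplicatively Optimistic Regret
Matching (\MORM{}) has self-play regret $\cO(\sqrt n\log d)$ at every
horizon in $n$-player games with at most $d$ actions per player. With a
safeguard, its adversarial regret is $\cO(\sqrt n\log d+\sqrt{T\log d})$.
We give a short proof of this theorem, with the same algorithm, parameters
and constants. The scalar function behind \MORM{} is convex and has a
convex reciprocal, so two tangent lines control a whole update. Together
with Pinsker's inequality, this removes the Hessian estimates, the gradient
stability bounds and the Hellinger path integrals of the original analysis.
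\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec:intro}

Players who repeat a game can approach equilibrium without knowing one
another's utilities. It is enough that each of them has small external
regret, meaning that no fixed action would have earned much more in
hindsight. If every regret is at most $R$ after $T$ rounds, the average
play is an $R/T$-coarse correlated equilibrium (CCE). Against an adversary,
the best possible regret with $d$ actions has order $\sqrt{T\log d}$
\citep{cbl06}.

Opponents who are themselves learning are more predictable than an
adversary. \emph{Optimistic} algorithms exploit this by treating the last
observation as a forecast of the next \citep{rs13}. In $n$-player
general-sum games, \citet{sals15} obtained regret of order $T^{1/4}$ in
this way. The dependence on the horizon then fell to $\log^4T$
\citep{dfg21} and to $\log T$ \citep{farina22,spf25}. \citet{lfo26} and
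\citet{alm26} removed it, using predictors whose order grows with $n$.

\citet{sp26} reached the bound $\cO(\sqrt n\log d)$ with a one-step
predictor and a closed-form rule, \emph{Multiplicatively Optimistic Regret
Matching} (\MORM{}). Their proof studies the Hessian of a potential that is
not everywhere twice differentiable. It transports gradient weights along
segments and integrates the Hellinger speed along two auxiliary paths of
strategies. \citet{hl26} later matched the rate with Cautiously Adaptive
Optimistic Hedge (CAOH). Their proof has to control the variation of an
adaptive step size and the second differences of the losses. Both rules are
much easier to state than to analyze, which raises a question.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\centering\emph{Does the full guarantee of
\MORM{} follow from a few elementary inequalities that compare one round
directly with the next?}}}
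\end{center}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}>{\raggedright\arraybackslash}p{0.21\textwidth}
l>{\raggedright\arraybackslash}p{0.17\textwidth}
>{\raggedright\arraybackslash}X@{}}
\toprule
\textbf{Analysis}&\textbf{Regret in Games}&\textbf{Auxiliary Results}
&\textbf{Main Tools}\\
\midrule
\MORM{} \citep{sp26}&$96\sqrt n\,(2+\log d)$&13 lemmas, 2~propositions&
Hessian bounds, gradient stability, Hellinger path integrals\\
\midrule
CAOH \citep{hl26}&$5120\sqrt n\log d$&8 lemmas in the main text&
Soft regret, step-size variation, second differences of losses\\
\midrule
\MORM{} \textbf{[This work]}&$96\sqrt n\,(2+\log d)$&3 lemmas&
Tangent lines, inequalities of Jensen and Pinsker\\
\bottomrule
\end{tabularx}
\caption{Proofs of $\cO(\sqrt n\log d)$ individual regret. The counts refer
to the self-play bound.}
\label{tab:proofs}
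\end{table}

We show that it does. We prove that \MORM{} satisfies
\[
  \Reg_i^{(T)}\le96\sqrt n\,(2+\log d)
  \qquad\text{for all players $i$ and all $T\ge1$}
\]
in self-play, and that the safeguarded rule pays at most
$21\sqrt{T(2+\log d)}$ more against an adversary. These are exactly the
bounds of \citet{sp26}. The self-play argument takes about two pages, and
the only result it quotes is Pinsker's inequality. Table~\ref{tab:proofs}
compares it with the earlier proofs.

Two changes account for the saving. First, the scalar function $f$ that
defines \MORM{} satisfies $f(-z)=1/f(z)$. Its tangent lines at $z$ and
$-z$ therefore bound $f(z+h)/f(z)$ from both sides, using only the slope at
$z$. This one estimate controls both the potential and the action weights,
and no point between two iterates is ever examined. Second, we view the
next strategy as an exponential tilt of the current one. The
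Kullback--Leibler (KL) divergence of a tilt has a closed form, which
handles the new weights, the new prediction and the normalization at once.

We keep the other ideas of \citet{sp26}: the cancellation produced by the
optimistic factor, the comparison of weight sensitivity with gradient mass,
and the use of a divergence suited to product distributions. The safeguard
argument is also theirs. All of these steps are proved here in full.

Section~\ref{sec:algorithm} states the algorithm and the theorem.
Section~\ref{sec:overview} outlines the argument, and
Section~\ref{sec:analysis} proves the self-play bound.
Appendix~\ref{app:related} gives detailed attributions, and
Appendix~\ref{app:safeguard} treats adversarial utilities.

\section{The \MORM{} Rule and Its Guarantees}\label{sec:algorithm}

The model, the algorithm and the statements in this section are those of
\citet{sp26}.

\subsection{Finite Games and External Regret}

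Each player $i\in[n]$ has a nonempty set $\cA_i$ of at most $d$ actions,
where $d\ge2$, and a utility function $\cU_i:\prod_j\cA_j\to[0,1]$. In
round $t$ the players simultaneously choose mixed strategies $\vx_i^{(t)}$.
Their joint distribution is $\sigma^{(t)}=\bigotimes_j\vx_j^{(t)}$. Player
$i$ then observes the vector
\[
  \vnu_i^{(t)}[a]=\E_{\vs\sim\sigma^{(t)}}\,\cU_i(a,\vs_{-i}),
  \qquad a\in\cA_i.
\]
In the adversarial setting, $\vnu_i^{(t)}$ is instead any vector in
$[0,1]^{\cA_i}$. In both settings, put $\vu_i^{(0)}=\zero$ and
\[
  \vu_i^{(t)}=\vnu_i^{(t)}-\ip{\vx_i^{(t)}}{\vnu_i^{(t)}}\one,\qquad
  \vU_i^{(t)}=\sum_{\tau=1}^{t-1}\vu_i^{(\tau)},\qquad
  \Reg_i^{(T)}=\max_a\vU_i^{(T+1)}[a].
\]
Then $\norm{\vu_i^{(t)}}_\infty\le1$ and $\ip{\vx_i^{(t)}}{\vu_i^{(t)}}=0$.
Logarithms are to base $e$.

\subsection{The Learning Update}

Let $c=2+\log d$ and $p=c-1$. The potential of player $i$ is
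\[
  \Psi_i(\vU)=c\Bigl(\sum_{a\in\cA_i}f(\vU[a]/c)^p\Bigr)^{1/p},
  \qquad
  f(z)=\begin{cases}1/(1-z),&z\le0,\\1+z,&z\ge0.\end{cases}
\]
With learning rate $0<\eta\le1/32$, \MORM{} plays
\begin{equation}\label{eq:rule}
  \vx_i^{(t)}[a]\ \propto\
  \partial_a\Psi_i(\eta\vU_i^{(t)})\,\bigl(1+4\eta\vu_i^{(t-1)}[a]\bigr).
\end{equation}
The first factor is positive, and the second, \emph{optimistic} factor lies
in $[7/8,9/8]$.

The function $f$ is positive, differentiable and convex, since its slope
increases to $1$ on $(-\infty,0]$ and then stays there. From the two
branches we read off
\begin{equation}\label{eq:f}
  f(-z)=\frac1{f(z)},\qquad
  \frac{f'(z)}{f(z)}=\frac1{1+|z|}=\min\Bigl\{f(z),\frac1{f(z)}\Bigr\}.
\end{equation}
The tangent at zero gives $f(z)\ge1+z$, and the choice of $p$ gives
$d^{1/p}<e<3$. Hence
\begin{equation}\label{eq:certificate}
  \Psi_i>0,\qquad\Psi_i(\zero)\le3c,\qquad
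  \Psi_i(\vU)\ge c+\max_a\vU[a].
\end{equation}

\subsection{Regret and Equilibrium Bounds}

The following is Theorem~2.4 of \citet{sp26}, with the explicit constants
of their Theorems~4.10 and~E.1. Note that $2+\log d\le4\log d$.

\begin{theorem}[Regret of \MORM{}]\label{thm:main}
The following bounds hold for every $T\ge1$.
\begin{enumerate}
\item[(i)] If all players of a fixed game follow \eqref{eq:rule} with
$\eta=1/(32\sqrt n)$, then each player $i$ has
\[
  \Reg_i^{(T)}\le96\sqrt n\,(2+\log d).
\]
\item[(ii)] A player who starts from this rate and applies the safeguard
\eqref{eq:safeguard}, which only lowers the rate, has
\[
  \Reg_i^{(T)}\le96\sqrt n\,(2+\log d)+21\sqrt{T(2+\log d)}
\]
against every sequence of utility vectors in $[0,1]^{\cA_i}$, even an
adaptively chosen one.
\end{enumerate}
If all players of a fixed game apply the safeguard, their rates never
change, so (i) still holds.
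\end{theorem}

\begin{corollary}[CCE]\label{cor:cce}
In the setting of Theorem~\ref{thm:main}(i), the average
$\frac1T\sum_{t=1}^T\sigma^{(t)}$ is a $96\sqrt n\,(2+\log d)/T$-coarse
correlated equilibrium.
\end{corollary}

\section{Proof Overview}\label{sec:overview}

By \eqref{eq:certificate}, it suffices to keep each potential below $4c$.
Consider one player, and let $\eps=\norm{\vu^{(t)}-\vu^{(t-1)}}_\infty$ be
its prediction error in round $t$. Our target is the inequality
\begin{equation}\label{eq:target}
  \Psi(\eta\vU^{(t+1)})-\Psi(\eta\vU^{(t)})
  +\tfrac1{10}\KL(\vx^{(t)}\,\|\,\vx^{(t+1)})\le11\eta^2\eps^2,
\end{equation}
where $\KL(P\|Q)=\sum_sP(s)\log(P(s)/Q(s))$.

\subsection{Comparing Consecutive Rounds}

Write $u_a$ for the centered utility of action $a$, $g_a$ for its gradient
coordinate, and $\lambda_a$ for its current value of $f'/f$. The two
tangent lines show that the weight of $a$ changes by a factor
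$1+\cO(\eta\lambda_a|u_a|)$. Thus $\eta\lambda_a$ acts as a learning rate
for that action.

Up to errors of order $\eta^2\eps^2$, the KL divergence is at most a
multiple of $\eta^2\sum_ax_a\lambda_a^2u_a^2$. Up to the same errors, the
optimistic factor makes the potential fall by a multiple of
$\eta^2\sum_ag_au_a^2$. Jensen's inequality gives
$x_a\lambda_a^2\le4g_a$, so the fall pays for the divergence.

\subsection{Closing the Argument in Self-play}

Each centered utility is the expectation of a fixed bounded function under
$\sigma^{(t)}$. By Pinsker's inequality, a squared prediction error is
therefore at most twice the sum of the $n$ players' divergences in the
preceding step. Since potentials are positive, \eqref{eq:target} in turn
bounds each player's total divergence by $\cO(c)$ plus $\cO(\eta^2)$ times
its total squared error. When $n\eta^2$ is a small constant, these two
bounds together control both totals at every horizon.

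\section{Analysis of \MORM{}}\label{sec:analysis}

Until Section~\ref{sec:selfplay}, we consider one player in one round $t$,
with arbitrary utilities and any rate $0<\eta\le1/32$. Subscripts denote
actions. Write $\vU,\vx,\vu$ for the round-$t$ vectors, and put
$\vm=\vu^{(t-1)}$ and $\eps=\norm{\vu-\vm}_\infty\le2$. Define
\[
  y_a=f(\eta U_a/c),\qquad N=\norm{\bm y}_p,\qquad
  q_a=(y_a/N)^p,\qquad\lambda_a=\min\{y_a,1/y_a\}.
\]
Then $\Psi(\eta\vU)=cN$, the numbers $q_a$ sum to one, and
$\lambda_a\le\min\{1,N\}$. By the chain rule and \eqref{eq:f},
\[
  g_a:=\partial_a\Psi(\eta\vU)=Nq_a\lambda_a=N^{1-p}w_a,
  \qquad\text{where}\quad w_a:=\min\{y_a^c,\,y_a^{c-2}\}.
\]
Let $y_a^+,N^+,w_a^+$ be the same quantities at $\vU+\vu$. The current
strategy and the next one, at the same rate, are
\[
  x_a\propto w_a(1+4\eta m_a),\qquad x_a^+\propto w_a^+(1+4\eta u_a).
\]

\subsection{Tangent Lines and Gradient Mass}

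The first lemma controls the update of a single coordinate.

\begin{lemma}[Two tangent lines]\label{lem:tangent}
Let $\theta_a=\eta\lambda_au_a/c$, so that $|\theta_a|\le1/64$. Then
\[
  1+\theta_a\le\frac{y_a^+}{y_a}\le\frac1{1-\theta_a}.
\]
\end{lemma}

\begin{proof}
Put $z=\eta U_a/c$ and $h=\eta u_a/c$. By \eqref{eq:f}, $f'/f$ equals
$\lambda_a$ at both $z$ and $-z$. Convexity gives
$f(z+h)\ge f(z)(1+\theta_a)$ and $f(-z-h)\ge f(-z)(1-\theta_a)$. By
\eqref{eq:f} again, the second inequality says that
$1/y_a^+\ge(1-\theta_a)/y_a$.
\end{proof}

The second lemma compares the gradient with the played probabilities.

\begin{lemma}[Gradient mass]\label{lem:mass}
We have $\sum_bg_b\le3$, and $x_a\lambda_a^2\le4g_a$ for every action $a$.
\end{lemma}

\begin{proof}
Jensen's inequality, applied to $s^p$ and then to $1/s$, gives
\[
  \sum_bq_b\frac N{y_b}
  \le\Bigl(\sum_bq_b\frac{N^p}{y_b^p}\Bigr)^{1/p}=|\cA|^{1/p}\le3
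  \qquad\text{and}\qquad
  \sum_bq_b\frac{y_b}N\ge\frac13.
\]
For all actions $a$ and $b$,
\[
  \lambda_a^2\,\frac{y_b}N\le N\lambda_b\le\frac N{y_b}.
\]
The left inequality follows from $\lambda_a\le N$ if $\lambda_b=y_b$, and
from $\lambda_ay_b\le N$ if $\lambda_b=1/y_b$. Averaging with weights $q_b$
yields $\lambda_a^2/3\le\sum_bg_b\le3$. Since the optimistic factors lie in
$[7/8,9/8]$, we have $x_a\le\frac97g_a/\sum_bg_b$. Thus
$x_a\lambda_a^2\le\frac{27}7g_a\le4g_a$.
\end{proof}

\subsection{One-round Potential and Movement Bounds}

We now bound the two terms of \eqref{eq:target} using the same weighted
square.

\begin{lemma}[One round]\label{lem:round}
With $V=\eta^2\sum_ag_au_a^2$,
\begin{align}
  \Psi(\eta\vU+\eta\vu)-\Psi(\eta\vU)&\le6\eta^2\eps^2-\tfrac9{10}V,
  \label{eq:potential}\\
  \KL(\vx\,\|\,\vx^+)&\le50\eta^2\eps^2+9V.\label{eq:movement}
\end{align}
In particular, \eqref{eq:target} holds when the rate is fixed.
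\end{lemma}

\begin{proof}
\emph{The potential.} Lemma~\ref{lem:tangent}, Bernoulli's inequality
$(1-\theta_a)^p\ge1-p\theta_a$, and $p|\theta_a|\le\eta|u_a|\le1/32$ give
\[
  (y_a^+/y_a)^p\le\frac1{1-p\theta_a}
  \le1+p\theta_a+\tfrac{11}{10}p^2\theta_a^2.
\]
Since $s^{1/p}\le1+(s-1)/p$ for $s>0$, it follows that
\[
  \frac{N^+}N=\Bigl(\sum_aq_a(y_a^+/y_a)^p\Bigr)^{1/p}
  \le1+\sum_aq_a\bigl(\theta_a+\tfrac{11}{10}p\theta_a^2\bigr).
\]
Multiply by $cN$, and use $cNq_a\theta_a=\eta g_au_a$ and
$p|\theta_a|\le\eta|u_a|$, to get
\[
  cN^+-cN\le\eta\sum_ag_au_a+\tfrac{11}{10}V.
\]
The identity $\ip{\vx}{\vu}=0$ says that $\sum_ag_a(1+4\eta m_a)u_a=0$.
Therefore, using $\sum_ag_a\le3$,
\[
  \eta\sum_ag_au_a=-4\eta^2\sum_ag_am_au_a
  \le2\eta^2\sum_ag_a\bigl((u_a-m_a)^2-u_a^2\bigr)
  \le6\eta^2\eps^2-2V.
\]
This proves \eqref{eq:potential}.

\emph{The movement.} We have $x_a^+\propto x_ae^{\ell_a}$, where
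\[
  \ell_a=\log\frac{w_a^+}{w_a}+\log\frac{1+4\eta u_a}{1+4\eta m_a}.
\]
Now $\log w_a=\min\{c\log y_a,(c-2)\log y_a\}$ is a $c$-Lipschitz function
of $\log y_a$. By Lemma~\ref{lem:tangent},
$|\log(y_a^+/y_a)|\le-\log(1-|\theta_a|)\le\frac{64}{63}|\theta_a|$. Also,
the logarithm is $\frac87$-Lipschitz on $[7/8,9/8]$. Hence
\[
  |\ell_a|\le\tfrac{64}{63}\eta\lambda_a|u_a|+5\eta\eps\le1,
  \qquad\text{and so}\qquad
  \ell_a^2\le\tfrac94\eta^2\lambda_a^2u_a^2+50\eta^2\eps^2.
\]
Using $\log s\le s-1$, and $e^s-1-s\le s^2$ for $|s|\le1$, we obtain
\[
  \KL(\vx\,\|\,\vx^+)=\log\sum_ax_ae^{\ell_a}-\sum_ax_a\ell_a
  \le\sum_ax_a\ell_a^2\le9V+50\eta^2\eps^2,
\]
where the last step uses $x_a\lambda_a^2\le4g_a$ from Lemma~\ref{lem:mass}.
This proves \eqref{eq:movement}. Adding one tenth of it to
\eqref{eq:potential} gives \eqref{eq:target}.
\end{proof}

\subsection{Regret under Self-play}\label{sec:selfplay}

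Subscripts now denote players again. Pinsker's inequality states that
$\norm{P-Q}_1^2\le2\KL(P\|Q)$ for distributions $P,Q$ on a finite set
\citep[Lemma~11.6.1]{ct06}.

\begin{theorem}[Self-play]\label{thm:selfplay}
In the setting of Theorem~\ref{thm:main}(i), for every $i$ and $T\ge1$,
\[
  \Psi_i(\eta\vU_i^{(T+1)})\le4c
  \qquad\text{and}\qquad\Reg_i^{(T)}\le96c\sqrt n.
\]
\end{theorem}

\begin{proof}
Fix $T$ and define the finite quantities
\[
  K_i=\sum_{t=1}^T\KL(\vx_i^{(t)}\,\|\,\vx_i^{(t+1)}),\qquad
  B=11\eta^2\max_i\sum_{t=1}^T\norm{\vu_i^{(t)}-\vu_i^{(t-1)}}_\infty^2.
\]
Summing \eqref{eq:target} over $t$ and using $\Psi_i(\zero)\le3c$ gives
\begin{equation}\label{eq:sum}
  \Psi_i(\eta\vU_i^{(T+1)})+\tfrac1{10}K_i\le3c+B.
\end{equation}
Since $\Psi_i>0$, every player has $K_i\le10(3c+B)$. Next,
\begin{equation}\label{eq:expectation}
  \vu_i^{(t)}[a]
  =\E_{\vs\sim\sigma^{(t)}}\bigl[\cU_i(a,\vs_{-i})-\cU_i(\vs)\bigr],
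\end{equation}
and the integrand lies in $[-1,1]$ and does not depend on $t$. KL
divergence is additive over products, so Pinsker's inequality yields
\[
  \norm{\vu_i^{(t+1)}-\vu_i^{(t)}}_\infty^2
  \le\norm{\sigma^{(t)}-\sigma^{(t+1)}}_1^2
  \le2\sum_{j=1}^n\KL(\vx_j^{(t)}\,\|\,\vx_j^{(t+1)}),\qquad t\ge1.
\]
The prediction error in round one is at most $1$. With $n\eta^2=1/1024$, we
conclude that
\[
  B\le11\eta^2\Bigl(1+2\sum_jK_j\Bigr)
  \le11\eta^2\cdot21n(3c+B)=\frac{231}{1024}(3c+B)\le\frac{3c+B}4.
\]
Thus $B\le c$. As $K_i\ge0$, \eqref{eq:sum} bounds the potential by $4c$,
and \eqref{eq:certificate} gives $\Reg_i^{(T)}\le3c/\eta=96c\sqrt n$.
\end{proof}

\begin{remark}
The proof also gives $K_i\le40c$. If each $\cU_i$ depends on the actions of
at most $k\ge1$ players, Pinsker's inequality can be applied to those
players alone. The rate $\eta=1/(32\sqrt k)$ then gives regret at most
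$96c\sqrt k$, whatever the value of $n$.
\end{remark}

\subsection{The Equilibrium Bound}

\begin{proof}[Proof of Corollary~\ref{cor:cce}]
Average \eqref{eq:expectation} over $t\le T$. Under
$\frac1T\sum_t\sigma^{(t)}$, player $i$ gains exactly
$\vU_i^{(T+1)}[a]/T$ by always playing $a$. By
Theorem~\ref{thm:selfplay}, this is at most $96c\sqrt n/T$.
\end{proof}

\section{Conclusion}

The constant regret of \MORM{} follows from the one-round inequality
\eqref{eq:target} and Pinsker's inequality. The one-round inequality needs
no differential analysis of the potential beyond the formula for its
gradient, because both $f$ and $1/f$ are convex. The number of players
enters only when $n$ divergences are added. Our argument does not decide
whether another uncoupled rule can avoid the resulting factor $\sqrt n$.

\appendix

\section{Related Work}\label{app:related}

The closest work is \citet{sp26}. Our \eqref{eq:potential} corresponds to
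their Lemma~4.4 and uses the same cancellation. Our Lemma~\ref{lem:mass}
obtains versions of their gradient-mass and compensation bounds (in their
Lemmas~4.1 and~C.1) by averaging one pointwise inequality.
Lemma~\ref{lem:tangent} makes their Hessian computation unnecessary, along
with the regularity argument at zero coordinates, the stability of the
gradient and the integral Taylor formula (their Appendix~B). The tilt
computation replaces their speed identity, their intermediate strategy and
their two path estimates (Lemmas~C.2--C.4 and~4.6). Finally, the
representation \eqref{eq:expectation} avoids the separate treatment of
centering in their Lemma~4.8.

Several other steps are classical. Playing in proportion to the gradient of
a potential of the regret vector goes back to \citet{hm01} and
\citet{cbl03}. The latter also use the concavity of an outer function, as
we do for $s^{1/p}$. The bound $\log\E e^\ell-\E\ell\le\E\ell^2$ is the
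usual second-order estimate for exponential weights; see, for example,
\citet{cms07}. Absorbing prediction errors into strategy movement is the
method of \citet{rs13} and \citet{sals15}. The factors $\lambda_a$ slow
down a player whose regret is very negative, which is the principle of
cautious optimism \citep{spf25}.

\citet{hl26} also express their estimates in KL divergence, between played
and auxiliary Hedge strategies, and they too close the argument with a
maximum over players. We claim no novelty for these devices, or for
applying Pinsker's inequality to a product. Their theorem concerns a
different rule, which has the advantage of an efficient implementation in
extensive-form games.

For Optimistic Hedge with a fixed rate, \citet{ha26a} proves regret
$\cO(\sqrt n\log d\log T)$, and \citet{ha26b} proves a horizon-independent
bound with no explicit dependence on the size of the game. \citet{deek26}
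simplify the proof of the logarithmic bound. They also show that, with
three or more players and any rate below an absolute constant, the regret
of that algorithm can be exponential in the number of actions.

\section{Adversarial Regret under the Safeguard}\label{app:safeguard}

This appendix follows the argument of \citet[Appendix~E]{sp26}, with
\eqref{eq:potential} as its one-round estimate. Their safeguard builds on
an adaptive step-size rule of \citet{dfg21}. We omit the player index.

\subsection{The Rate Update}

Start with $\eta_1=1/(32\sqrt n)$. In round $t$, play \eqref{eq:rule} with
rate $\eta_t$, and then set
\begin{equation}\label{eq:safeguard}
  \delta_t=\max\bigl\{\Psi(\eta_t\vU^{(t+1)})-4c,\,0\bigr\},\qquad
  \eta_{t+1}=\frac{\eta_t}{1+\delta_t/c}.
\end{equation}
All rates lie in $(0,1/32]$, so \eqref{eq:potential} applies in each round
with that round's rate.

\subsection{Completing the Main Theorem}

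\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Theorem~\ref{thm:selfplay}.

\emph{Adversarial utilities.} The potential is convex, because $f$ is
positive and convex and the $\ell_p$ norm is convex and nondecreasing on
the positive orthant. Therefore
\[
  \Psi(\eta_{t+1}\vU^{(t+1)})
  \le\frac{c\,\Psi(\eta_t\vU^{(t+1)})+\delta_t\Psi(\zero)}{c+\delta_t}
  \le\frac{c(4c+\delta_t)+3c\delta_t}{c+\delta_t}=4c.
\]
Since also $\Psi(\zero)\le3c$, we have $\Psi(\eta_t\vU^{(t)})\le4c$ for all
$t\ge1$. Now \eqref{eq:potential} with $\eps\le2$ gives
$\delta_t\le24\eta_t^2$. As $576\eta_t^2<1<c$,
\[
  \frac1{\eta_{t+1}^2}\le\Bigl(\frac1{\eta_t}+\frac{24\eta_t}c\Bigr)^2
  \le\frac1{\eta_t^2}+\frac{49}c.
\]
Summing over $t$ and applying \eqref{eq:certificate} at
$\eta_{T+1}\vU^{(T+1)}$ gives
\[
  \Reg^{(T)}\le\frac{3c}{\eta_{T+1}}\le3c\sqrt{1024n+49T/c}
  \le96c\sqrt n+21\sqrt{cT}.
\]
This holds for every realized sequence of utilities, which proves (ii).

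\emph{Safeguarded self-play.} Suppose that all players have used the rate
$\eta_1$ in rounds $1,\dots,t$. Their play so far is that of the fixed-rate
rule, so Theorem~\ref{thm:selfplay} gives $\delta_t=0$ for each of them. By
induction, no rate ever changes.
\end{proof}

\end{document}
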